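\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}
\newtheorem{alphtheorem}{Theorem}
\renewcommand{\thealphtheorem}{\Alph{alphtheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}

\DeclareMathOperator{\dist}{d}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\R}{\mathbf{R}}

\title{Quasi-transitive graphs in which every geodesic separates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a one-ended, connected, locally finite, quasi-transitive graph is quasi-isometric to the Euclidean or the hyperbolic plane if and only if each of its bi-infinite geodesics coarsely separates it. The separation need not be uniform, the number of pieces is unrestricted, and no form of finite presentability is assumed. This strengthens a theorem of MacManus, which requires every bi-infinite \emph{quasi-}geodesic to separate \emph{uniformly} into \emph{exactly two} pieces.

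We also construct quasi-trees in which all bi-infinite quasi-geodesics with prescribed constants uniformly bisect. Together, these results settle both of the questions left open by MacManus: the answers are positive for one-ended graphs and negative in general.
\end{abstract}

\maketitle

\section{Introduction}

A recurring theme in geometric group theory is that a group which resembles a plane, even weakly, must be a virtual surface group. The prototype concerns groups quasi-isometric to complete Riemannian planes, and combines work of Mess \cite{Mess} with the convergence group theorem of Tukia, Gabai and Casson--Jungreis \cite{Tukia,Gabai,CJ}. For finitely presented groups, there are characterisations through winding numbers, due to Bowditch \cite{Bowditch}, and through separating quasi-lines, due to Papasoglu \cite{Papasoglu}. Recent results in the same spirit start from a quasi-isometry to a planar or minor-excluded graph \cite{MacAcc,MacMinor}, or from a drawing with boundedly many crossings on each edge \cite{MMS}. Separation of hyperbolic groups by subsets of small growth is studied in \cite{BGT}.

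Our starting point is the solution by MacManus \cite{Mac} of Churkin's Problem~14.98 from the Kourovka Notebook. Call a connected subspace \emph{wide} if, in the ambient metric, it is not quasi-isometric to a subset of $\R$. A family of paths \emph{uniformly bisects} a graph $X$ if there is a single $\sigma$ such that $X\setminus N_\sigma(p)$ has exactly two wide components for every $p$ in the family.

\begin{theorem}[{\cite[Thm.~A]{Mac}}]\label{thm:mac}
An infinite, connected, locally finite, quasi-transitive graph which is uniformly bisected by the family of all its bi-infinite quasi-geodesics is quasi-isometric to the Euclidean or the hyperbolic plane.
\end{theorem}

The proof reroutes quasi-geodesics along long detours, and so uses quasi-geodesics with arbitrarily bad constants. In \cite[\S9]{Mac} it is asked whether geodesics suffice, or failing that, $(\lambda,c)$-quasi-geodesics for some universal $\lambda$ and $c$. To our knowledge both questions have remained open. We shall work with a much weaker hypothesis than either.

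\begin{definition}\label{def:sep}
A bi-infinite geodesic $L$ \emph{coarsely separates} a graph $X$ if the vertices of $X$ can be partitioned into two sets, neither contained in a bounded neighbourhood of $L$, such that all edges between the two sets lie in a bounded neighbourhood of $L$.
\end{definition}

This holds as soon as $X\setminus N_\sigma(L)$ has at least two wide components for some $\sigma$, which may depend on $L$.

\begin{alphtheorem}\label{thm:A}
Let $X$ be a one-ended, connected, locally finite, quasi-transitive graph. Then $X$ is quasi-isometric to the Euclidean or the hyperbolic plane if and only if every bi-infinite geodesic coarsely separates $X$.
\end{alphtheorem}

The hypothesis of Theorem~\ref{thm:mac} easily forces one-endedness \cite[Prop.~3.1]{Mac}, so Theorem~\ref{thm:A} contains Theorem~\ref{thm:mac}. It also brings that result closer to its topological counterpart, Bing's characterisation of the sphere \cite{Bing}, in which the number of pieces plays no role. By the quasi-isometric rigidity of the two planes, it has the following consequence. \emph{If a one-ended finitely generated group is not a virtual surface group, then each of its locally finite Cayley graphs contains a bi-infinite geodesic which does not coarsely separate.}

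One-endedness is needed, even under the stronger hypotheses proposed in \cite{Mac}.

\begin{alphtheorem}\label{thm:B}
For all $\lambda\geq1$ and $c\geq0$ there is a connected, locally finite, quasi-transitive graph which is quasi-isometric to the $4$-regular tree and is uniformly bisected by its bi-infinite $(\lambda,c)$-quasi-geodesics.
\end{alphtheorem}

So both questions of \cite[\S9]{Mac} have a negative answer in general, as was anticipated there for the first, and both have a positive answer for one-ended graphs.

\subsection*{Outline}

Suppose that every bi-infinite geodesic coarsely separates $X$, and that $X$ is not quasi-isometric to the Euclidean plane. The task is to show that $X$ is hyperbolic. As in \cite{Mess,Papasoglu,Mac}, we rely on an isoperimetric inequality. In \S\ref{sec:prelim} we deduce from it that a finite set bounded by three geodesics contains no large ball.

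In \S\ref{sec:walls} we view a separating geodesic as a \emph{wall}. Counting crossings with one half of a wall gives a mod~$2$ winding number for distant loops, which we call the \emph{class} of the wall. The heart of the paper is the proof that a suitable wall has a non-zero class with finite orbit under $\Aut(X)$. If it does not, then we find many nested translates of the wall (\S\S\ref{sec:heights}--\ref{sec:nested}), and then a bi-infinite geodesic which runs across them and cannot separate (\S\ref{sec:transverse}). In \S\ref{sec:winding} we use the class to prove a coarse Jordan curve theorem for all loops, and this makes triangles slim. Theorem~\ref{thm:A} is proved in \S\ref{sec:final} and Theorem~\ref{thm:B} in \S\ref{sec:example}.

Several ideas are borrowed. Recognising a plane from an invariant winding number is Bowditch's strategy \cite{Bowditch}, although here there is no Cayley complex to work in. The use of quadrants goes back to Stallings \cite{Stallings}, and the nested translates were suggested by skewering in cube complexes \cite{CS}. Lemma~\ref{lem:thick} imitates the density estimate for minimal surfaces, Lemma~\ref{lem:cut} adapts a pushing argument from the theory of the Bieri--Neumann--Strebel invariant \cite{BNS}, and Lemma~\ref{lem:scatter} adapts B.~H.~Neumann's covering argument \cite{Neumann}.

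\section{Preliminaries}\label{sec:prelim}

Graphs are simplicial, and subsets of a graph $X$ are subsets of its vertex set $V$. We write $A^c=V\setminus A$, and use $N_r(A)$ and $B(x,r)$ for closed neighbourhoods and balls, of integer radius. A \emph{loop} is any closed path. A \emph{geodesic} may be a segment, a ray or a bi-infinite \emph{line}. The \emph{tails} of a line $L$ are the rays $t\mapsto L(t)$ and $t\mapsto L(-t)$, $t\geq0$. The only tail of a ray is the ray itself.

Sets of vertices, and sets of edges, are added by symmetric difference. The \emph{coboundary} $\delta A$ is the set of edges with exactly one endpoint in $A$. If $X$ is one-ended and $\delta A$ is finite, then $A$ or $A^c$ is finite. An edge set $z$ is \emph{carried} by $A$ if both endpoints of each of its edges lie in $A$. For a finite path $p$, let $z(p)\in\Z/2$ count the steps of $p$ which use an edge of $z$.

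An edge set is a coboundary if and only if it vanishes on all loops. Applying this to the components of $X\setminus B$, we see that $z$ vanishes on all loops avoiding a set $B$ if and only if it is the sum of a coboundary and a set of edges meeting $B$. We write $[z]$ for the class of $z$ modulo coboundaries and finite sets. Thus $[z]=0$ if and only if $z$ vanishes on all loops avoiding some ball.

We need the following combination of known results.

\begin{theorem}\label{thm:growth}
Let $X$ be a one-ended, connected, locally finite, quasi-transitive graph which is not quasi-isometric to the Euclidean plane. Then there is $\eta>0$ such that $|B(x,r)|\geq\eta r^3$ for all $x$ and $r$, and $|\delta A|\geq\eta|A|^{2/3}$ for all finite $A\subset V$.
\end{theorem}

Indeed, if $|B(x,r)|\leq r^3$ for infinitely many $r$, then $X$ is quasi-isometric to a finitely generated nilpotent group, by the theorems of Gromov and Trofimov \cite{Gromov,Trofimov}; see \cite[Thm.~5.11]{Woess} for this form. By the Bass--Guivarc'h formula \cite{Bass,Guivarch}, a one-ended nilpotent group is virtually $\Z^2$ or has at least cubic growth. The second inequality follows from the first by the inequality of Coulhon and Saloff-Coste \cite{CSC}, \cite[Thm.~2.1]{SC}. Here one may pass to a quasi-isometric vertex-transitive graph, since both inequalities are quasi-isometry invariant up to the value of $\eta$.

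\begin{convention}\label{conv:X}
Until the end of \S\ref{sec:winding}, the graph $X$ is as in Theorem~\ref{thm:growth}, and every line coarsely separates $X$.
\end{convention}

Call a subset of $X$ \emph{thick} if it contains balls of every radius, and \emph{thin} otherwise.

\begin{lemma}\label{lem:thick}
For all $\sigma,m\geq0$ there are constants $\rho(\sigma)$ and $r(\sigma,m)$ with the following property. Let $Y$ be a union of at most three geodesics, and let $\delta D$ be carried by $N_\sigma(Y)$. If $B(x,\rho(\sigma))\subset D$, then $D\cap B(x,r(\sigma,m))$ contains a vertex at distance more than $m$ from $Y$.
\end{lemma}

\begin{proof}
Let $\Delta$ be the maximal degree of $X$, and put $v(r)=|D\cap B(x,r)|$. For $r\geq1$, at most $Kr$ edges of $\delta D$ meet $B(x,r)$, where $K$ depends only on $X$ and $\sigma$. Theorem~\ref{thm:growth}, applied to $D\cap B(x,r)$, gives
$$
\eta\, v(r)^{2/3}\leq Kr+\Delta\big(v(r+1)-v(r)\big).
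$$
Choose $0<\varepsilon\leq\eta$ with $14\Delta\varepsilon\leq\eta\varepsilon^{2/3}$, and then $\rho=\rho(\sigma)\geq1$ with $\eta\varepsilon^{2/3}\rho\geq2K$. We have $v(\rho)\geq\varepsilon\rho^3$. If $r\geq\rho$ and $v(r)\geq\varepsilon r^3$, then the inequality above gives $v(r+1)\geq\varepsilon r^3+7\varepsilon r^2\geq\varepsilon(r+1)^3$. Hence $v(r)\geq\varepsilon r^3$ for all $r\geq\rho$. On the other hand, $|N_m(Y)\cap B(x,r)|$ is bounded by a linear function of $r$ which depends only on $X$ and $m$.
\end{proof}

Taking $D=V$, we see that every ball of radius $r(0,m)$ contains a vertex outside $N_m(Y)$. In particular, $N_m(Y)$ is thin. Say that a ball $B$ is \emph{$\sigma$-split} by a set $A$ if both $B\cap A$ and $B\setminus A$ contain a ball of radius $\rho(\sigma)$.

\begin{corollary}\label{cor:thick}
Let $Y$ be a union of at most three geodesics.
\begin{enumerate}
\item Let $\delta D$ be carried by $N_\sigma(Y)$. If $D$ contains a ball of radius $\rho(\sigma)$, then it is thick. Otherwise $D\subset N_{\rho(\sigma)+\sigma}(Y)$.
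\item If a ball $B$ is $\sigma$-split by $A$, then no finite coboundary carried by $N_\sigma(Y)$ agrees with $\delta A$ on the edges of $B$.
\end{enumerate}
\end{corollary}

\begin{proof}
If $y\in D$ and $\dist(y,Y)>m+\sigma$, then $B(y,m)\subset D$. With Lemma~\ref{lem:thick}, this gives (1). In (2), such a coboundary would be $\delta F$ with $F$ finite. As $B$ is connected, $F\cap B$ would be $B\cap A$ or $B\setminus A$, contradicting (1).
\end{proof}

\section{Walls}\label{sec:walls}

In this section we introduce walls and their classes, and choose the wall on which the rest of the argument is based.

\begin{definition}[Walls]
A \emph{wall of width $\sigma$} is a pair $W=(L,H)$, where $L$ is a line or a ray and $\delta H$ is carried by $N_\sigma(L)$. Its \emph{sides} are $H$ and $H^c$. It is \emph{essential} if both sides are thick.

For a tail $\gamma$ of $L$, let $a_\gamma$ be the set of edges of $\delta H$ carried by $N_\sigma(\gamma)$. The \emph{class} of $W$ is $\cl(W)=[a_\gamma]$. We call $W$ \emph{reduced} if $L$ is a ray or $\cl(W)\neq0$.
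\end{definition}

If $L$ is a line with tails $\gamma,\gamma'$, then $a_\gamma+a_{\gamma'}+\delta H$ is finite, so the class does not depend on the tail. Nor does it depend on the width, the parametrisation or the choice of side. If $L$ is a ray then $\cl(W)=0$. By Convention~\ref{conv:X} and Corollary~\ref{cor:thick}, every line belongs to an essential wall.

\begin{definition}
Let $W=(L,H)$ and $W'=(L',H')$ be walls of widths $\sigma$ and $\sigma'$. Their \emph{quadrants} are the four intersections of a side of $W$ with a side of $W'$. We say that the two walls are \emph{nested} if some quadrant is thin, that they are \emph{linked} if $\cl(W)=\cl(W')\neq0$, and that they \emph{diverge} if $N_\sigma(L)\cap N_{\sigma'}(L')$ is finite.
\end{definition}

Suppose that $W$ and $W'$ diverge, and let $\gamma$ be a tail of $L$. For large $t$, the connected set $N_\sigma(\gamma[t,\infty))$ lies in one side of $W'$. We say that $\gamma$ \emph{ends} in this side.

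\begin{lemma}\label{lem:cross}
Suppose that $W$ and $W'$ diverge and are not linked. If $W$ is reduced, then all tails of $L$ end in the same side of $W'$. If both walls are reduced and essential, then they are nested.
\end{lemma}

\begin{proof}
Up to finitely many edges, $\delta(H\cap H')$ is the sum of the sets $a_\gamma$, over the tails of $L$ ending in $H'$, and the corresponding sets for $W'$, over the tails of $L'$ ending in $H$. If $L$ is a line and just one of its tails ends in $H'$, it follows that $\cl(W)\in\{0,\cl(W')\}$, contrary to assumption.

For the second statement, exchange sides so that no tail of $L$ ends in $H'$ and no tail of $L'$ ends in $H$. Then $H\cap H'$ has finite coboundary and infinite complement, so it is finite.
\end{proof}

The next two lemmata will eventually provide our contradiction.

\begin{lemma}\label{lem:split}
Let $(M,A)$ be an essential wall of width $\tau$, where $M$ is a line. Then there is $r$ such that $B(M(t),r)$ is $\tau$-split by $A$ for infinitely many $t$.
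\end{lemma}

\begin{proof}
Call a vertex \emph{remote} if it lies outside $N_{\rho(\tau)+\tau}(M)$. By Lemma~\ref{lem:thick}, there is $r_0$ such that every vertex is within $r_0$ of a remote vertex. Let $P$ be the set of vertices within $r_0$ of a remote vertex of $A$. Since $A$ and $A^c$ are thick, $P$ and $P^c$ are infinite, so $\delta P$ is infinite. The ball of radius $r_1=r_0+1+\rho(\tau)$ about an endpoint of an edge of $\delta P$ is $\tau$-split by $A$. It therefore meets $N_\tau(M)$, and we may take $r=2r_1+\tau$.
\end{proof}

\begin{lemma}[The nine walls lemma]\label{lem:nine}
Let $(M,A)$ be an essential wall of width $\tau$. Let $(L_i,H_i)$, $1\leq i\leq9$, be reduced walls of width $\sigma\leq\tau$, each of which diverges from $(M,A)$ and is not linked to it. Then for some $i\neq k$ the set $H_i+H_k$ contains no ball which is $\tau$-split by $A$.
\end{lemma}

\begin{proof}
For each $i$, record the side of $(M,A)$ in which the tails of $L_i$ end, which is well defined by Lemma~\ref{lem:cross}, and the set of tails of $M$ which end in $H_i$. There are at most eight possible records, so two indices $i\neq k$ share one. Say the tails of $L_i$ and $L_k$ end in $A^c$, and put $F=A\cap(H_i+H_k)$.

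All but finitely many edges of $\delta H_i\cup\delta H_k$ have both endpoints outside $A$. All but finitely many edges of $\delta A$ have both endpoints outside $H_i+H_k$. So $\delta F$ is finite, and as $F^c\supset A^c$ is infinite, $F$ is finite. Since $\delta F$ is carried by $N_\tau(M\cup L_i\cup L_k)$, Corollary~\ref{cor:thick} shows that $F$ contains no ball of radius $\rho(\tau)$.
\end{proof}

\begin{proposition}\label{prop:wall}
There are a reduced, essential wall $W=(L,H)$, of some width $\sigma\geq1$, and a constant $\kappa$, such that each ball $B(x,\kappa)$ contains a ball of radius $\rho(\sigma)$ lying in the same side of $W$ as $x$.
\end{proposition}

\begin{proof}
By the Arzel\`a--Ascoli theorem $X$ contains a line, and hence an essential wall $(L,H_0)$. Suppose that its class is zero, and let $\gamma,\gamma'$ be the tails of $L$. Then $a_\gamma$ differs from some $\delta E$ by a finite set. So $(\gamma,E)$ and $(\gamma',E+H_0)$ are walls of some width. If neither were essential, then by Corollary~\ref{cor:thick} each would have a side in a bounded neighbourhood of $L$, and so would $(L,H_0)$. Thus we may assume that $(L,H_0)$ is reduced and essential, of width $\sigma_0$ say.

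Put $k=\rho(\sigma_0)+\sigma_0$, $H^+=H_0\setminus N_k(L)$ and $H^-=H_0^c\setminus N_k(L)$. Define
$$
H=\{x:\dist(x,H^+)<\dist(x,H^-)\}.
$$
Then $P=H+H_0$ lies in $N_k(L)$, so $(L,H)$ is an essential wall of width $\sigma=k+1$. It is still reduced, because each $a_\gamma$ has changed only by $\delta(P\cap N_k(\gamma))$ and a finite set.

Every vertex is within $r(0,k)$ of $H^+\cup H^-$, so every $x\in H$ is within $r(0,k)$ of some $x'\in H^+$. As $B(x',\rho(\sigma_0))\subset H_0$, Lemma~\ref{lem:thick} gives $y\in H_0$, at uniformly bounded distance from $x'$, with $\dist(y,L)>k+\rho(\sigma)$. Then $B(y,\rho(\sigma))\subset H^+\subset H$. The same argument applies to $H^c$.
\end{proof}

\begin{convention}
We fix $W=(L,H)$, $\sigma$ and $\kappa$ as in Proposition~\ref{prop:wall}, and put $\theta=\kappa+\sigma+1$.
\end{convention}

For sides $H_1,H_2$ of translates of $W$, write $H_1\succeq H_2$ if $H_2\setminus H_1$ is thin. Write $H_1\succ H_2$ if, in addition, $H_1\setminus H_2$ is thick. By Proposition~\ref{prop:wall} and Corollary~\ref{cor:thick},
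\begin{equation}\label{eq:order}
H_1\succeq H_2\quad\Longrightarrow\quad H_2\subset N_\kappa(H_1)\ \text{ and }\ H_1^c\subset N_\kappa(H_2^c).
\end{equation}
Conversely, if $H_2$ lies in any bounded neighbourhood of $H_1$ then $H_1\succeq H_2$. Hence $\succeq$ and $\succ$ are transitive. If $L_2$ is the geodesic belonging to $H_2$, then \eqref{eq:order} also gives
\begin{equation}\label{eq:squeeze}
H_1\succeq H_2\succeq H_3\ \text{ and }\ x\in N_1(H_3)\setminus H_1\quad\Longrightarrow\quad\dist(x,L_2)\leq\theta,
\end{equation}
since $B(x,\kappa+1)$ meets both $H_2$ and $H_2^c$.

The next three sections are devoted to the following statement.

\begin{proposition}\label{prop:finite}
The geodesic $L$ is a line, and the non-zero class $\cl(W)$ has finite orbit under $\Aut(X)$.
\end{proposition}

\begin{convention}\label{conv:contra}
In \S\S\ref{sec:heights}--\ref{sec:transverse} we assume, for a contradiction, that $L$ is a ray or that $\cl(W)$ has infinite orbit.
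\end{convention}

\section{Heights}\label{sec:heights}

Lemma~\ref{lem:cross} says nothing about walls which approach one another infinitely often. We control this using the Busemann function $b_\gamma(x)=\lim_{t\to\infty}(\dist(x,\gamma(t))-t)$ of a ray $\gamma$. Put
$$
\osc(\gamma,\gamma')=\sup\,(b_\gamma-b_{\gamma'})-\inf\,(b_\gamma-b_{\gamma'})\in[0,\infty].
$$
This is an $\Aut(X)$-invariant extended pseudometric on the set of rays. Computing both Busemann functions along sequences of nearby points gives
\begin{equation}\label{eq:osc}
N_r(\gamma)\cap N_{r'}(\gamma')\text{ infinite}\quad\Longrightarrow\quad\osc(\gamma,\gamma')\leq2(r+r').
\end{equation}

\begin{definition}
We are in the \emph{bounded case} if there are a tail $\gamma$ of $L$, a finite-index subgroup $G\leq\Aut(X)$ and an integer $C$ such that $\osc(g\gamma,\gamma)\leq C$ for all $g\in G$. Otherwise we are in the \emph{unbounded case}, and we put $G=\Aut(X)$. From now until the end of \S\ref{sec:transverse}, translates are taken under $G$, which acts quasi-transitively.
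\end{definition}

For the rest of this section we assume the bounded case. Orient $L$ so that $\gamma=L|_{[0,\infty)}$, and call $b=b_\gamma$ the \emph{height}. Then $b(L(t))=-t$, and for all $g\in G$ and $x,y\in V$,
\begin{equation}\label{eq:qi}
\big|b(gx)-b(gy)-(b(x)-b(y))\big|\leq C.
\end{equation}
A geodesic $L'$ is \emph{vertical} if $|b(L'(s))-b(L'(t))-(t-s)|\leq C$ for all $s,t$. Translates of $L$ are vertical, and so are their limits. A vertical line attains every integer height. For an edge set $z$, let $z^h$ be the set of edges of $z$ with both endpoints of height greater than $h$.

\begin{lemma}[The cutting lemma]\label{lem:cut}
There is $R$ with the following property. If no edge of a coboundary $z$ meets the slab $S_h=\{x:|b(x)-h|\leq R\}$, then $z^h$ is a coboundary.
\end{lemma}

\begin{proof}
For each $x$ we have $\dist(x,\gamma(t))-t=b(x)$ for all large $t$. The height then drops by one at each step of a geodesic from $x$ to $\gamma(t)$. So any two vertices $x,y$ are joined by a path of height at most $\max\{b(x),b(y)\}$.

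Put $T=C+1$. There are finitely many $G$-orbits of pairs $(x,y)$ with $\dist(x,y)\leq2T+1$. By \eqref{eq:qi}, there is therefore $R_0$ such that each such pair is joined by a path of length at most $R_0$ and height at most $\max\{b(x),b(y)\}+C$. Let $R=R_0+2T+1$.

A loop of length at most $R$ either lies above height $h$, where $z^h$ agrees with $z$, or has height at most $h+R$, in which case it contains no edge of $z^h$. So $z^h$ vanishes on such loops.

Now take any loop $x_0,\ldots,x_n=x_0$. Choose $x_i'$ at distance $T$ from $x_i$ with $b(x_i')=b(x_i)-T$, taking $x_n'=x_0'$. Join each $x_i'$ to $x_{i+1}'$ as in the second paragraph. The new loop has smaller maximal height, and it differs from the old one by a sum of loops of length at most $R$. So $z^h$ takes the same value on both. After finitely many repetitions we reach a loop below height $h$, on which $z^h$ vanishes.
\end{proof}

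Put $R_1=R+2\sigma+C+1$. If $(L',H')$ is a wall of width $\sigma$ with $L'$ vertical, and $x\in L'$ has height $h$, then
\begin{equation}\label{eq:slab}
\text{every edge of $\delta H'$ which meets $S_h$ lies in $B(x,R_1)$.}
\end{equation}
Indeed, an endpoint of such an edge is within $\sigma$ of a vertex of $L'$ whose height is within $R+1+\sigma$ of $h$.

\begin{lemma}\label{lem:line}
In the bounded case $L$ is a line. Hence $\cl(W)$ is non-zero and has infinite $G$-orbit.
\end{lemma}

\begin{proof}
Suppose that $L$ is a ray, and fix a ball $B$ which is $\sigma$-split by $H$. Up to the action of $G$, there are finitely many possibilities for $L(t)$ together with the restriction of $\delta H$ to $B(L(t),R_1)$. So there are $t<t'$, with $t'-t$ as large as we please, and $g\in G$, such that $gL(t)=L(t')$ and $\delta(gH)$ agrees with $\delta H$ on $B(L(t'),R_1)$.

Let $h=-t'$ and $z=\delta H+\delta(gH)$. By \eqref{eq:slab} and the cutting lemma, $z^h$ is a coboundary. It is finite, because both rays descend. The ray $gL$ has height at most $t-t'+C$. So if $t'-t$ is large, then $B$ lies above height $h$ and misses $N_\sigma(gL)$. Then $z^h$ agrees with $\delta H$ on $B$, contradicting Corollary~\ref{cor:thick}(2).
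\end{proof}

\begin{lemma}\label{lem:local}
Let $W'=(L',H')$ be a wall of width $\sigma$ with $L'$ a vertical line, and let $x\in L'$.
\begin{enumerate}
\item The class $\cl(W')$ is determined by $x$ and the restriction of $\delta H'$ to $B(x,R_1)$. Consequently, there is a bound $\nu(m)$ on the number of classes of such walls whose lines meet a given ball of radius $m$.
\item If $\cl(W')\neq0$, then $B(x,R_1)$ contains an edge of $\delta H'$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\cl(W')=[(\delta H')^h]$ for every $h$. Take $h=b(x)$ and use \eqref{eq:slab}. For (1), apply the cutting lemma to the sum of the coboundaries of two walls with the same data. For (2), apply it to $\delta H'$.
\end{proof}

\begin{lemma}\label{lem:vnested}
Put $R_2=2R_1+2\sigma+C$. Let $(L',H')$ and $(L'',H'')$ be translates of $W$ with distinct classes $c'$ and $c''$. If neither tail of $L'$ eventually stays in $N_{R_2}(L'')$, then the two walls are nested.
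\end{lemma}

\begin{proof}
Let $Q=H'\cap H''$. Consider $x\in L'\setminus N_{R_2}(L'')$, put $h=b(x)$, and choose $y\in L''$ of height $h$. If $y$ were within $R_1+\sigma$ of $L'$, then verticality would give $\dist(x,y)\leq R_2$. So $B(x,R_1)$ misses $N_\sigma(L'')$, and $B(y,R_1)$ misses $N_\sigma(L')$.

Let $\epsilon'\in\Z/2$ record whether $x\in H''$, and let $\epsilon''$ record whether $y\in H'$. By \eqref{eq:slab}, no edge of $\delta Q+\epsilon'\delta H'+\epsilon''\delta H''$ meets $S_h$. The cutting lemma gives
$$
[(\delta Q)^h]=\epsilon'c'+\epsilon''c''.
$$
The left-hand side does not depend on $h$, since $\delta Q$ has finitely many edges in any bounded range of heights. Being distinct and non-zero, $c'$ and $c''$ are linearly independent over $\Z/2$. So $\epsilon'$ and $\epsilon''$ do not depend on $x$ or $y$, and after exchanging sides we may assume that both vanish.

Now $\delta Q$ misses $S_h$ for a set of heights $h$ which is unbounded above and below. If $Q$ were thick then, as $Q^c$ is thick, some ball $B$ would be $\sigma$-split by $Q$. Choose such heights $h_1$ below $B$ and $h_2$ above $B$. Then $(\delta Q)^{h_1}+(\delta Q)^{h_2}$ is a finite coboundary which agrees with $\delta Q$ on $B$. This contradicts Corollary~\ref{cor:thick}(2).
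\end{proof}

\section{Nested walls}\label{sec:nested}

We now treat the two cases together, and produce long chains of translates of $W$.

\begin{definition}[Independence]
Let $j\geq4\sigma$. Two translates of $W$ are \emph{$j$-independent} if they are nested and not linked. In the unbounded case we also require that $\osc(\gamma',\gamma'')>j$ for every tail $\gamma'$ of the first and every tail $\gamma''$ of the second.
\end{definition}

This relation is symmetric and $G$-invariant.

\begin{lemma}\label{lem:scatter}
For each $j\geq4\sigma$ there are $N$ and $f_1,f_2,\ldots\in G$ such that every translate of $W$ is $j$-independent of $f_iW$ for all but at most $N$ values of $i$.
\end{lemma}

\begin{proof}
Let $W'=(L',H')$ denote an arbitrary translate. In the bounded case, choose the $f_i$ so that the classes of the $f_iW$ are distinct. At most one of these walls is linked to $W'$. By Lemma~\ref{lem:local}(1), a given tail of $L'$ eventually stays in $N_{R_2}(f_iL)$ for at most $\nu(R_2)$ values of $i$. By Lemma~\ref{lem:vnested}, we may take $N=1+2\nu(R_2)$.

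Assume the unbounded case. For each tail $\gamma$ of $L$, put $U_\gamma(r)=\{g:\osc(g\gamma,\gamma)\leq r\}$. Finitely many left translates of $U_\gamma(r)$ cannot cover $G$. Otherwise $\{g:\osc(g\gamma,\gamma)<\infty\}$ would be a finite-index subgroup on which $\osc(g\gamma,\gamma)$ is bounded.

Let $\mathcal U$ consist of the sets $U_\gamma(2j)$ together with, if $L$ is a line, the stabiliser of $\cl(W)$. By the previous paragraph and Convention~\ref{conv:contra}, for no $U\in\mathcal U$ do finitely many left translates of $UU^{-1}$ cover $G$. We claim that finitely many left translates of members of $\mathcal U$ cannot cover $G$. Take such a cover which uses as few members as possible, and let $x_1U,\ldots,x_nU$ be the translates of one member $U$ which appear. Choose $g\notin\bigcup_ix_iUU^{-1}$. Then $gU$ misses every $x_iU$, so it is covered by finitely many translates of the other members. The same is then true of each $x_iU$, which contradicts minimality.

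We can therefore choose $f_n$ outside $f_iU$ for all $i<n$ and $U\in\mathcal U$. No two of the walls $f_iW$ are linked, and $\osc(f_i\gamma,f_k\gamma)>2j$ for $i\neq k$. So at most one $f_iW$ is linked to $W'$. Also, for each tail $\gamma$ of $L$ and $\gamma'$ of $L'$, at most one $i$ has $\osc(f_i\gamma,\gamma')\leq j$. For the remaining $i$, the walls $f_iW$ and $W'$ diverge by \eqref{eq:osc}, and are nested by Lemma~\ref{lem:cross}. We may take $N=5$.
\end{proof}

\begin{lemma}\label{lem:chain}
For all $j\geq4\sigma$ and $n\geq1$ there are $h_1=1,h_2,\ldots,h_n\in G$ such that the walls $h_iW$ are pairwise $j$-independent and $h_1H\succ h_2H\succ\cdots\succ h_nH$.
\end{lemma}

\begin{proof}
We first find sides $H_1\succ\cdots\succ H_{2n}$ of pairwise $j$-independent translates. Fix a ball $B$ which is $\sigma$-split by $H$, put $H_1=H$, and suppose that $H_1,\ldots,H_k$ have been found. As $H_k$ is thick, there is $g\in G$ with $gf_iB\subset H_k$ for all $i\leq kN+1$. By Lemma~\ref{lem:scatter} and $G$-invariance, one of these walls $gf_iW$ is $j$-independent of all $k$ earlier walls. Both of its sides have thick intersection with $H_k$, by Corollary~\ref{cor:thick}. So one of its sides $H_{k+1}$ has thin intersection with $H_k^c$, and $H_k\succ H_{k+1}$.

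Either $n$ of the $H_k$ are translates of $H$, or $n$ of them are translates of $H^c$. In the latter case, take complements and reverse the order. Finally, translate so that $h_1=1$.
\end{proof}

\begin{lemma}\label{lem:strict}
There is $s\in G$ with $N_1(sH)\subset H$.
\end{lemma}

\begin{proof}
In the bounded case, apply Lemma~\ref{lem:chain} with $n>\nu(\theta)$, and let $s=h_n$. If there were a vertex in $N_1(sH)\setminus H$, then by \eqref{eq:squeeze} all $n$ walls would pass within $\theta$ of it. They have distinct classes, so this contradicts Lemma~\ref{lem:local}(1).

In the unbounded case, Lemma~\ref{lem:chain} with $j=4\theta$ and \eqref{eq:osc} give $g\in G$ such that $H\succ gH$ and $Z=N_\theta(L)\cap N_\theta(gL)$ is finite. We show that $s=g^n$ works for $n=|Z|+1$. If not, take $x\in N_1(g^nH)\setminus H$. By \eqref{eq:squeeze}, $\dist(x,g^kL)\leq\theta$ for $0\leq k\leq n$, so $g^{-k}x\in Z$ for $0\leq k<n$. Two of these vertices coincide, so a positive power of $g$ fixes a vertex. Hence every orbit of $\langle g\rangle$ is finite.

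Choose $y$ with $B(y,\kappa)\subset H\setminus gH$, and $q\geq1$ with $g^qy=y$. Then $y\in g^qH\subset N_\kappa(gH)$ by \eqref{eq:order}, which is a contradiction.
\end{proof}

\section{A transverse geodesic}\label{sec:transverse}

We now construct a line which crosses a chain of walls, and use it to prove Proposition~\ref{prop:finite}. We have no advance control over the width at which this line separates. So the chain must contain $j$-independent walls, at bounded intervals, for every $j$ at once.

For each $j\geq4\sigma$, take $h_1,\ldots,h_4$ from Lemma~\ref{lem:chain}, and put $g_j=s^{\kappa+1}h_4s^{\kappa+1}$. Since $N_{\kappa+1}(s^{\kappa+1}H)\subset H$, it follows from \eqref{eq:order} that
\begin{equation}\label{eq:block}
g_jH\subset s^{\kappa+1}h_iH\quad\text{and}\quad N_1(s^{\kappa+1}h_iH)\subset H\qquad(1\leq i\leq4).
\end{equation}
In particular, four pairwise $j$-independent translates of $W$ have sides lying between $g_jH$ and $H$.

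Fix $o\in H$, and choose strictly increasing positive integers $n_j$ with $\sum_j2^{-n_j}\dist(o,g_jo)\leq1$. For $i\geq1$, put $u_i=g_j$ if the $2$-adic valuation of $i$ is $n_j$, and put $u_i=s$ if it is none of the $n_j$. Then $g_j$ occurs among any $2^{n_j+1}$ consecutive terms, and
$$
\dist(o,u_1\cdots u_no)\leq n(\dist(o,so)+1).
$$
The sets $K_n=u_1\cdots u_nH$, with $K_0=H$, satisfy $N_1(K_{n+1})\subset K_n$. So the function
$$
\varphi(x)=\#\{n\geq0:x\in K_n\}
$$
is finite and $1$-Lipschitz. We have $K_n=\{\varphi>n\}$, and so $\varphi(u_1\cdots u_no)>n$.

\begin{lemma}\label{lem:transverse}
There are a line $M$, elements $e_n\in G$ and integers $q_n$ such that the functions $\varphi_n(x)=\varphi(e_n^{-1}x)-q_n$ converge pointwise to a function $\varphi_\infty$ with $\varphi_\infty(M(t))\to\pm\infty$ as $t\to\pm\infty$.
\end{lemma}

\begin{proof}
Let $p_n$ be a geodesic from $o$ to $u_1\cdots u_no$, of length $T_n$. Then $T_n\to\infty$, and there is $\alpha>0$ such that $\varphi$ increases by at least $\alpha T_n$ along $p_n$ for all large $n$. Record the successive increments of $\varphi$ along $p_n$, padded with zeros, as a point of $\Omega=\{-1,0,1\}^{\Z}$. Let $\mu_n$ be the average of the Dirac masses at its first $T_n$ shifts.

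A weak limit $\mu$ of a subsequence of $(\mu_n)$ is shift-invariant and satisfies $\int\omega_0\,d\mu\geq\alpha$. By Birkhoff's ergodic theorem, some $\omega$ in the support of $\mu$ has positive average both forwards and backwards. Every finite window of $\omega$ defines a clopen set of positive measure, and so occurs as the sequence of increments along a subsegment of some $p_m$.

Take such a subsegment for the window $[-n,n)$. Let $e_n$ move its midpoint into a fixed finite set of orbit representatives, and let $q_n$ be the value of $\varphi$ at that midpoint. Along a subsequence, the translated segments converge to a line $M$ and the $\varphi_n$ converge pointwise. The increments of $\varphi_\infty$ along $M$ are given by $\omega$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:finite}]
By Convention~\ref{conv:X}, there is an essential wall $(M,A)$, of some width $\tau\geq\sigma$. Fix $j>4(\sigma+\tau)$. By Lemmata~\ref{lem:split} and~\ref{lem:transverse}, there are balls $B_i=B(x_i,r)$, for $0\leq i\leq9$, which are centred on $M$, are $\tau$-split by $A$, and satisfy
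$$
\varphi_\infty(x_i)-\varphi_\infty(x_{i-1})>2r+2^{n_j+1}\qquad(1\leq i\leq9).
$$

\begin{claim}
For each $1\leq i\leq9$ there is a reduced wall $(L_i,H_i)$ of width $\sigma$ which diverges from $(M,A)$ and is not linked to it, and such that $H_i$ contains $B_i,\ldots,B_9$ and misses $B_0,\ldots,B_{i-1}$.
\end{claim}

\begin{proof}
Take $n$ so large that $\varphi_n=\varphi_\infty$ on all ten balls. There is an integer $v$ with $\varphi_\infty(x_{i-1})+r<v<\varphi_\infty(x_i)-r$ and $u_{v+q_n}=g_j$. Here $v+q_n\geq1$ because $\varphi\geq0$. Translating \eqref{eq:block} by $e_nu_1\cdots u_{v+q_n-1}$, we obtain four pairwise $j$-independent translates $(L',H')$ of $W$ with
\begin{equation}\label{eq:level}
\{\varphi_n>v\}\subset H'\subset\{\varphi_n\geq v\}.
\end{equation}
Each $H'$ contains $B_i,\ldots,B_9$ and misses the other balls.

Suppose that we are in the unbounded case. At most one of the four walls is linked to $(M,A)$. If the $\tau$-neighbourhood of a tail of $M$ had infinite intersection with $N_\sigma(L')$ for two of them, then by \eqref{eq:osc} these two would have tails with $\osc\leq4(\sigma+\tau)<j$. So at most two of the four fail to diverge from $(M,A)$, and at least one is as required.

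Suppose instead that we are in the bounded case, and let $n\to\infty$. Each of the four lines passes within $\sigma$ of the segment of $M$ between $x_{i-1}$ and $x_i$. After shifting parameters and passing to a subsequence, we may assume that $v$ is constant and that the four walls converge pointwise. The limits are walls of width $\sigma$ along vertical lines, and they satisfy \eqref{eq:level} with $\varphi_\infty$ in place of $\varphi_n$. By Lemma~\ref{lem:local}(1), each limit has the same class as its late approximants. So the four limits have distinct non-zero classes, and one of them, $(L_i,H_i)$, is not linked to $(M,A)$.

By \eqref{eq:level}, $\varphi_\infty$ is bounded on the endpoints of the edges of $\delta H_i$. By Lemma~\ref{lem:local}(2), it is therefore bounded on $N_\sigma(L_i)$. Since $|\varphi_\infty|$ tends to infinity along both tails of $M$, the two walls diverge.
\end{proof}

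For $i<k$, the set $H_i+H_k$ contains $B_i$, which is $\tau$-split by $A$. This contradicts the nine walls lemma~(\ref{lem:nine}). So the assumption of Convention~\ref{conv:contra} is false.
\end{proof}

\section{Winding numbers}\label{sec:winding}

In this section we turn the class of $W$ into a winding number about every vertex, and deduce the following.

\begin{proposition}\label{prop:hyp}
The graph $X$ is hyperbolic.
\end{proposition}

\begin{proof}
Let $\gamma$ be a tail of $L$, and now write $o=\gamma(0)$ and $a=a_\gamma$. By Proposition~\ref{prop:finite}, $[a]\neq0$, and the stabiliser $G_1$ of $[a]$ has finite index in $\Aut(X)$. Choose $d$, and for each vertex $x$ an element $g_x\in G_1$ with $\dist(x,g_xo)\leq d$, taking $g_o=1$.

\begin{claim}\label{claim:uniform}
There is $K$ such that, if $g,g'\in G_1$ and $go,g'o\in B(x,d+1)$, then $ga$ and $g'a$ agree on every loop avoiding $B(x,K)$.
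\end{claim}

\begin{proof}
The stabiliser $\Gamma$ of $o$ in $\Aut(X)$ is compact in the topology of pointwise convergence. Let $a_1,\ldots,a_n$ represent the orbit of $[a]$. For each $i$ and $m$, the set of $g\in\Gamma$ such that $ga$ and $a_i$ agree on all loops avoiding $B(o,m)$ is closed. These sets cover $\Gamma$, so by Baire's theorem one of them contains a left coset of an open subgroup $U\leq\Gamma$. As $\Gamma$ preserves $B(o,m)$, it follows that $ua$ and $a$ agree on all loops avoiding $B(o,m)$, for every $u\in U$. In particular $U\leq G_1$.

The elements of $G_1$ which move $o$ by at most $2d+2$ lie in finitely many cosets $kU$, with $k\in G_1$. For each of these, $kua$ and $ka$ agree on loops avoiding $B(ko,m)$, while $ka$ and $a$ agree on loops avoiding some ball. So a single ball about $o$ serves for all such elements. Apply this to $g^{-1}g'$ and translate by $g$.
\end{proof}

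For a loop $\ell$, define its \emph{winding number} about $x$ to be $w_\ell(x)=(g_xa)(\ell)$. By Claim~\ref{claim:uniform}, for each edge $e=xy$ we can write $g_xa+g_ya$ as the sum of a coboundary and a finite set $z_e$. After enlarging $K$, we may assume that $z_e$ is carried by $B(x,K)\cap B(y,K)$. For a path $p$ from $x$ to $y$, let $z_p$ be the sum of the $z_e$ over the steps of $p$. Then $z_p$ is finite, is carried by $N_K(p)$, and satisfies
\begin{equation}\label{eq:wind}
z_p(\ell)=w_\ell(x)+w_\ell(y)\quad\text{for every loop }\ell.
\end{equation}
Two things follow. The function $w_\ell$ is constant on each component of $X\setminus N_K(\ell)$. Also, if $p$ is a loop then $z_p$ is a coboundary, and so $z_p=\delta F$ for a finite set $F$, which we regard as the interior of $p$.

\begin{claim}\label{claim:infinity}
The function $w_\ell$ vanishes on the infinite component of $X\setminus N_K(\ell)$.
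\end{claim}

\begin{proof}
Let $g\in G_1$ and $x\notin N_K(\ell)$. Claim~\ref{claim:uniform}, applied to $g^{-1}g_{gx}$ and $g_x$, gives $w_{g\ell}(gx)=w_\ell(x)$. So we may replace $\ell$ by a translate, and by Lemma~\ref{lem:thick} assume that it misses $N_{K+\sigma}(\gamma)$. Then $o$ lies in the infinite component, as all of $\gamma$ does, and $w_\ell(o)=a(\ell)=0$.
\end{proof}

Put $k=\rho(K)+K$. Since $[a]\neq0$, there is a loop $p_0$ avoiding $B(o,2k+2+d)$ with $a(p_0)=1$. Choose $m$ so that $B(o,m)$ contains every vertex outside the infinite component of $X\setminus N_K(p_0)$. We show that each vertex $x$ on a side of a geodesic triangle $\ell$ lies within $m+d+k$ of the other two sides.

Suppose not. The vertex $x$ divides its side into two segments $s^+$ and $s^-$. Let $p=g_xp_0$. This loop lies in $B(x,m+d)\setminus B(x,2k+2)$, and $w_p(x)=1$. By Claim~\ref{claim:infinity}, $w_p$ vanishes at the far endpoint of $s^+$. So \eqref{eq:wind} gives $z_{s^+}(p)=1$.

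Write $z_\ell=\delta F$ with $F$ finite. By Corollary~\ref{cor:thick}(1), $F\subset N_k(\ell)$. Put $F^+=F\cap N_k(s^+)$, and let $e$ be an edge of $p$. If $e$ misses $N_k(s^+)$, then it lies in neither $\delta F^+$ nor $z_{s^+}$. Suppose that $e$ meets $N_k(s^+)$. Then it misses $N_k(s^-)$, because $s^-\cup s^+$ is geodesic and $p$ avoids $B(x,2k+2)$. It also misses the $k$-neighbourhoods of the other two sides. So on $e$, the set $\delta F^+$ agrees with $\delta F=z_\ell$, which agrees with $z_{s^+}$.

Therefore $z_{s^+}(p)=(\delta F^+)(p)=0$, which is a contradiction.
\end{proof}

\section{Proof of the main theorem}\label{sec:final}

We shall use the following consequence of the convergence group theorem \cite{Tukia,Gabai,CJ}. Its deduction for graphs other than Cayley graphs is given in \cite[\S1.1]{MacNote}.

\begin{theorem}\label{thm:circle}
A hyperbolic, connected, locally finite, quasi-transitive graph whose Gromov boundary is a circle is quasi-isometric to the hyperbolic plane.
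\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Suppose first that $X$ is quasi-isometric to one of the two planes. The image of a line of $X$ is at finite Hausdorff distance from a properly embedded quasi-geodesic. By the Jordan curve theorem, the latter has two complementary regions. Each region contains arbitrarily distant arcs joining the two halves of the curve. These halves diverge from each other, so each region contains points arbitrarily far from the curve. The preimage of one region gives the partition required by Definition~\ref{def:sep}.

Conversely, suppose that every line coarsely separates $X$, and that $X$ is not quasi-isometric to the Euclidean plane. By Proposition~\ref{prop:hyp}, $X$ is hyperbolic. Since $X$ is one-ended and contains a line, $\partial X$ is a metrisable continuum with more than one point.

Let $\xi\neq\xi'$ be points of $\partial X$. Join them by a line $M$, and take an essential wall $(M,A)$, of width $\tau$ say. If $\zeta\in\partial X\setminus\{\xi,\xi'\}$, then any two vertices sufficiently close to $\zeta$ are joined by a geodesic avoiding $N_\tau(M)$, and so lie in the same side. This assigns a side to $\zeta$ in a locally constant way.

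We check that both sides occur. By hyperbolicity there is $m\geq\tau$ such that every ray converging to $\xi$ or $\xi'$ meets $N_m(M)$. There is also $m'\geq m$ such that every geodesic with endpoints in $N_m(M)$ lies in $N_{m'}(M)$. By quasi-transitivity, each side of the wall contains a vertex $x\notin N_{m'}(M)$ lying on a line. One of the two rays of this line issuing from $x$ avoids $N_m(M)$. It therefore stays in the side of $x$, and converges to a point other than $\xi$ and $\xi'$.

So every pair of distinct points disconnects $\partial X$. A non-degenerate metrisable continuum with this property is a circle \cite[Thm.~IV.12.1]{Newman}, and Theorem~\ref{thm:circle} completes the proof.
\end{proof}

\section{Graphs with infinitely many ends}\label{sec:example}

The graph of Theorem~\ref{thm:B} is a tree decorated with switches, which are too long for a quasi-geodesic to use. Deleting a neighbourhood of a line disables all but two of the switches at each of its branch points.

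\begin{proof}[Proof of Theorem~\ref{thm:B}]
Choose integers with
$$
K\geq\lambda c+1,\quad D>K,\quad\sigma>\lambda(D+c),\quad E>\sigma+K,\quad\Lambda>\lambda(\sigma+2E+c).
$$
Properly colour the edges of the $4$-regular tree $T_0$ with the colours $1,2,3,4$. Subdivide each edge $e$ into a path of length $2E$, with midpoint $m_e$, to obtain a tree $T$. For a vertex $v$ of $T_0$ and an edge $e$ at $v$, let $v_e$ be the vertex of $e$ at distance $D$ from $v$. We enlarge $T$ as follows.
\begin{enumerate}
\item For each edge $e$ of $T_0$, add two vertices $e^1$ and $e^2$.
\item Let $\{a,b\}$ be a pair of edges of $T_0$ at $v$, and let $e_1,e_2$ be the other two edges at $v$, ordered by colour. For $i=1,2$, add a vertex $y^i_{ab}$, called a \emph{switch}. Join it to $v_{e_1}$ and $v_{e_2}$ by \emph{short arcs} of length $\sigma$, and to $a^i$, $b^i$ and $m_{e_i}$ by \emph{long arcs} of length $\Lambda$.
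\end{enumerate}
The resulting graph $X$ is locally finite and quasi-isometric to $T_0$. The colour-preserving automorphisms of $T_0$ act on it with finitely many orbits.

Let $p$ be a bi-infinite $(\lambda,c)$-quasi-geodesic, by which we mean, as in \cite{Mac}, a path with $\dist(p(s),p(t))\geq|s-t|/\lambda-c$ for all $s,t$. Its closed subpaths have length at most $\lambda c$. Erasing loops from $p|_{[-n,n]}$ and passing to a limit, we obtain a simple bi-infinite $(\lambda,c)$-quasi-geodesic $L$ with $L\subset p\subset N_K(L)$.

By the choice of constants, none of the following is a $(\lambda,c)$-quasi-geodesic:
\begin{itemize}
\item a long arc ending at some $m_e$, whose endpoints are within $\sigma+E$;
\item two long arcs meeting at some $e^i$, whose far endpoints are within $2\sigma+4E$;
\item two short arcs meeting at a switch, whose far endpoints are within $2D$.
\end{itemize}
So $L$ uses no long arc, and hence no switch. It is therefore a line of $T$.

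Suppose that $L$ passes through $v\in T_0$ along the edges $a$ and $b$, with $e_1,e_2$ as above. The switches $y^1_{ab}$ and $y^2_{ab}$ are at distance $\sigma+D>\sigma+K$ from $L$. Every other switch at $v$ has a short arc to $v_a$ or $v_b$, and so lies in $N_\sigma(L)$. So do $v_{e_1}$ and $v_{e_2}$.

The \emph{branch} at $e_i$ consists of the subtree of $T$ beyond $m_{e_i}$, together with all switches at its vertices, their arcs and the endpoints of these arcs. It is connected and wide. Let $U_i$ be the union, over all $v\in T_0$ on $L$, of the switch $y^i_{ab}$, its three long arcs, and the branch at $e_i$. Then $U_i$ is connected and misses $N_{\sigma+K}(L)$.

Every route out of $U_i$ follows a path, with interior vertices of degree two, which ends either at some $v_{e_1}$ or $v_{e_2}$ or at one of the other switches at a vertex $v$ on $L$. All of these endpoints lie in $N_\sigma(L)$, so $N_\sigma(L)$ separates $U_1$ from $U_2$. Since $N_\sigma(L)\subset N_\sigma(p)\subset N_{\sigma+K}(L)$, the sets $U_1$ and $U_2$ lie in distinct wide components of $X\setminus N_\sigma(p)$. The rest of $X$ lies in a bounded neighbourhood of $L$, so no other component is wide.
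\end{proof}

\section{Closing remarks}

Up to the end of \S\ref{sec:winding}, the separation hypothesis is applied to just two lines: the one from which $W$ is built, and the line $M$ of \S\ref{sec:transverse}. This suggests asking what can be said when only one line is known to separate.

\begin{question}
Let $G$ be a one-ended finitely generated group with a Cayley graph which is coarsely separated by some bi-infinite geodesic. Must $G$ be a virtual surface group, or split over a two-ended subgroup?
\end{question}

This would be an analogue, for finitely generated groups, of Papasoglu's splitting theorem \cite{Papasoglu}. Our argument does not answer it, since we use nested walls to find a non-separating line and make no attempt to organise them into an invariant tree.

\end{document}
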